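\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\D{\mathbb{D}}
\newcommand\eps{\varepsilon}
\newcommand\db{\bar\partial}
\DeclareMathOperator{\Cp}{Cap}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title{Complete ramification of multiple Dirichlet eigenvalues\\ in perforated domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} We study the branches that issue from a multiple eigenvalue of the Dirichlet Laplacian when a small compact set is removed from a bounded open set. In every dimension, we determine each branch up to a relative error that is uniform over all compact sets and of optimal order in the capacity.

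We then prove that in the plane the ramification is generically complete. In any bounded domain, a small hole of prescribed shape, placed outside a proper analytic subset, splits an eigenvalue of arbitrary multiplicity into simple eigenvalues. The splitting is visible in the leading terms, and no regularity of the domain is needed. As a consequence, removing a disk with generic center and radius makes the whole spectrum simple.

\section{Introduction}

Let $\Omega$ be a bounded open subset of $\R^d$, $d\ge2$. We denote by $0<\lambda_1(\Omega)\le\lambda_2(\Omega)\le\cdots$ the eigenvalues, counted with multiplicity, of
\[
\begin{cases}-\Delta u=\lambda u&\text{in }\Omega,\\ u=0&\text{on }\partial\Omega.\end{cases}
\]
Our subject is the effect of a small hole on an eigenvalue $\lambda=\lambda_N(\Omega)=\dots=\lambda_{N+m-1}(\Omega)$ of multiplicity exactly $m$.

Rauch and Taylor \cite{RT} showed that holes of small capacity move the spectrum little. Expansions for simple eigenvalues go back to Ozawa \cite{Oz} and to Maz'ya, Nazarov and Plamenevski\u\i\ \cite{MNP}. Flucher \cite{Fl} and Courtois \cite{Co} expressed the first variation through the capacity. Abatangelo, Felli, Hillairet and L\'ena \cite{AFHL} found the leading term for a simple eigenvalue whose eigenfunction vanishes at the hole.

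Multiple eigenvalues were treated by Abatangelo, L\'ena and Musolino. For general shrinking holes, \cite[Theorem 1.9]{ALM22} gives the $m$ branches up to an error that is small compared with the \emph{largest} shift. For rescaled holes they obtained the following result.

\begin{theorem}[{\cite[Theorem 1.17]{ALM22}, as corrected in \cite{ALM26}}]\label{t:ALM}
Let $\Omega,\omega\subset\R^2$ be bounded simply connected domains of class $C^{1,\alpha}$ containing $0$. For $1\le i\le m$ there is $c_i>0$ such that, as $\eps\to0^+$, the shift $\lambda_{N+i-1}(\Omega\setminus\eps\overline\omega)-\lambda$ is equivalent either to $c_i/|\log\eps|$ or to $c_i\eps^{2k_i}$. The integers $k_i$ are orders of vanishing at $0$ of eigenfunctions associated with $\lambda$.
\end{theorem}

Higher dimensions are considered in \cite{ALM24}, segments in \cite{He}, and balls in \cite{AGL}. For abstract results on clusters of eigenvalues, see \cite{Ko,Gr,BORS}.

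Theorem \ref{t:ALM} does not say whether $\lambda$ splits into simple eigenvalues. For a generic position of the hole the largest branch separates from the others (see \cite{Fl} and \cite[Appendix A]{FLO}), which settles the case $m=2$. If $m\ge3$, several branches may have the same rate. For spherical holes, Abatangelo, Grossi and Li \cite{AGL} gave a matrix criterion for their separation. In analogy with the theorems of Micheletti \cite{Mi} and Uhlenbeck \cite{Uh}, they asked whether moving the hole makes all eigenvalues simple. They observed that this fails in the ball of $\R^3$, and raised the problem of finding the domains for which it holds.

We first extend Theorem \ref{t:ALM} to arbitrary compact sets, with an optimal remainder. We then solve the splitting problem for all bounded planar domains and all multiplicities.

\subsection{Functional setting and a uniform estimate}

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and norm of $L^2(\Omega)$, and equip $H^1_0(\Omega)$ with the scalar product $q(u,v)\equiv\int_\Omega\nabla u\cdot\nabla v\,dx$. A symmetric bilinear form and its quadratic form are denoted by the same symbol. The eigenspace of $\lambda$ is $E$, and it carries the $L^2$ scalar product.

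\begin{defn}[\cite{AFHL,ALM22}]
Let $K\subset\Omega$ be compact, let $\mathcal V$ be the $q$-orthogonal complement of $H^1_0(\Omega\setminus K)$ in $H^1_0(\Omega)$, and let $P$ be the $q$-orthogonal projection onto $\mathcal V$. We set
\[
\Cp_\Omega(K,u,v)\equiv q(Pu,Pv),\qquad \Cp_\Omega(K,u)\equiv q(Pu).
\]
If $u\in C_c^\infty(\Omega)$ equals $1$ near $K$, then $V_K\equiv Pu$ is the capacitary potential and $\Cp_\Omega(K)\equiv q(V_K)$ is the capacity of $K$.
\end{defn}

Let $\mu_1(K)\le\dots\le\mu_m(K)$ be the eigenvalues of the form $\Cp_\Omega(K,\cdot)$ on $E$. For $0<c\le1/e$, put
\[
\nu_i(K)\equiv\lambda_{N+i-1}(\Omega\setminus K)-\lambda,\qquad
r_d(c)\equiv\begin{cases}c&\text{if }d=2,3,\\ c\log(1/c)&\text{if }d=4,\\ c^{2/(d-2)}&\text{if }d\ge5,\end{cases}
\]
and let $r_d(0)\equiv0$.

\begin{theorem}\label{t:rel}
There exist $c_0,C>0$, depending only on $\Omega$ and $\lambda$, such that every compact set $K\subset\Omega$ with $\Cp_\Omega(K)\le c_0$ satisfies
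\[
|\nu_i(K)-\mu_i(K)|\le C\,r_d(\Cp_\Omega(K))\,\mu_i(K)\qquad\text{for all }1\le i\le m.
\]
In no dimension can $r_d$ be replaced by a function which is $o(r_d)$ at $0$.
\end{theorem}

Each branch is thus determined on its own scale, however small. An estimate in this direction for holes $\eps\overline\omega$, without a rate, is the main step of \cite{ALM26}. The new points are the uniformity in $K$ and the optimal rate.

\subsection{Refinement for rescaled holes}

Assume now that $\Omega$ is connected. We fix $x_0\in\Omega$ and a compact set $K\subset\R^d$, and put $K_\eps\equiv x_0+\eps K$.

\begin{defn}
The set $K$ is \emph{admissible} if no nonzero harmonic polynomial vanishes quasi-everywhere on $K$.
\end{defn}

Every compact set of positive Lebesgue measure is admissible. For a smooth function $p$, we define the quadratic form
\[
\mathcal C_K(p)\equiv\inf\Big\{\int_{\R^d}|\nabla f|^2\,dx:\ f\in C_c^\infty(\R^d),\ f=p\text{ near }K\Big\}.
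\]
We use the order decomposition $E=\bigoplus_kE_k$ of \cite{ALM22}, indexed here by the order itself. Thus $E_k$ is the orthogonal complement of the eigenfunctions of order $>k$ at $x_0$ inside those of order $\ge k$. For $u\in E_k$, let $u_\#$ be the term of degree $k$ in the Taylor series of $u(x_0+\cdot)$. It is a harmonic polynomial, and $u\mapsto u_\#$ is linear and injective on $E_k$. For $u\in E_k$ and $(d,k)\ne(2,0)$ we set
\[
\mathcal Q_k(u)\equiv\min_{v_l\in E_l,\ l<k}\mathcal C_K\Big(u_\#+\sum_{l<k}(v_l)_\#\Big),\qquad \rho_k^\eps\equiv\eps^{2k+d-2}.
\]
For $(d,k)=(2,0)$ we set $\mathcal Q_0(u)\equiv2\pi u(x_0)^2$ and $\rho_0^\eps\equiv1/|\log\eps|$.

\begin{theorem}\label{t:order}
Let $K$ be admissible. Then the eigenvalues $\mu_{k,\ell}$, $1\le\ell\le\dim E_k$, of $\mathcal Q_k$ are positive. As $\eps\to0^+$, the shifts $\nu_1(K_\eps),\dots,\nu_m(K_\eps)$ agree, up to factors $1+o(1)$, with the numbers $\mu_{k,\ell}\,\rho_k^\eps$ arranged in non-decreasing order.
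\end{theorem}

Under the hypotheses of Theorem \ref{t:ALM}, these are the coefficients found in \cite{ALM26}.

\subsection{Complete ramification in the plane}

The following is our main result.

\begin{theorem}\label{t:main}
Let $\Omega\subset\R^2$ be bounded, open and connected, let $\lambda$ be an eigenvalue of any multiplicity $m$, and let $K$ be admissible. There is a real-analytic function $Z\not\equiv0$ on $\Omega$ with the following property. If $Z(x_0)\neq0$, then as $\eps\to0^+$
\[
\nu_m(K_\eps)\sim\frac{c_0}{|\log\eps|},\qquad \nu_{m-j}(K_\eps)\sim c_j\,\eps^{2\lceil j/2\rceil}\quad(1\le j\le m-1),
\]
where the $c_j$ are positive and
\[
c_{2k-1}>c_{2k}\qquad\text{whenever }2\le 2k\le m-1.
\]
In particular, $\lambda_N(\Omega\setminus K_\eps),\dots,\lambda_{N+m-1}(\Omega\setminus K_\eps)$ are all simple for small $\eps>0$.
\end{theorem}

The exceptional set $\{Z=0\}$ is closed in $\Omega$ and has measure zero. For disks we obtain a statement on the entire spectrum, in which the hole need not be small.

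\begin{cor}\label{c:all}
Let $\Omega\subset\R^2$ be bounded, open and connected. For every $x_0\in\Omega$ outside a meager set of measure zero, and for all but countably many $\eps\in\,]0,\operatorname{dist}(x_0,\partial\Omega)[$, every Dirichlet eigenvalue of $\Omega\setminus\overline{B(x_0,\eps)}$ is simple.
\end{cor}

\begin{rem}
Connectedness is needed, as a union of three disjoint equal disks shows. So is the restriction to the plane, by the example of \cite{AGL} recalled above. We do not classify the exceptional domains in dimension $d\ge3$. Non-admissible holes, such as segments, are covered by Theorem \ref{t:rel} but not by Theorems \ref{t:order} and \ref{t:main}.
\end{rem}

Theorem \ref{t:main} is not a local fact about the equation. For the eigenfunctions $\cos x_1$, $\sin x_1$, $\cos x_2$, $\sin x_2$ of the square torus and a circular hole, $\mathcal Q_1$ has a double eigenvalue at every point. The boundary condition must therefore be used, although $\partial\Omega$ is arbitrary. We show that an identity $c_{2k-1}\equiv c_{2k}$ would force the eigenfunctions to satisfy algebraic differential equations. These would continue them analytically across almost every boundary point, and produce an analytic arc on which they all vanish. Near such an arc, the identity is false.

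\section{Perturbation of eigenvalues by sets of small capacity}

Let $G$ be the inverse of the Dirichlet Laplacian in $\Omega$, so that $q(Gf,v)=\langle f,v\rangle$. Let $2\gamma$ be the distance from $\lambda$ to the rest of the spectrum, and set
\[
C_0\equiv(\lambda+\gamma)\Big(1+\frac{\lambda+\gamma}{\gamma}\Big),\qquad
\tau\equiv\sup\{\|V\|^2:\ V\in\mathcal V,\ q(V)\le1\}.
\]
A quantity like $\tau$ is used by Kozlov \cite{Ko} as a distance between domains.

\subsection{A counting argument}

The next proof rests on the index formula of the Weinstein--Aronszajn method \cite{WS}.

\begin{prop}\label{p:count}
If $\delta\equiv C_0\tau\le\frac12$, then $\dfrac{\mu_i(K)}{1+\delta}\le\nu_i(K)\le\dfrac{\mu_i(K)}{1-\delta}$ for $1\le i\le m$.
\end{prop}

\begin{proof}
Take $s\in\,]0,\gamma[$ such that $t=\lambda+s$ is not an eigenvalue of $\Omega\setminus K$, and let $q_t=q-t\langle\cdot,\cdot\rangle$. The $q_t$-orthogonal of $H^1_0(\Omega\setminus K)$ is $(I-tG)^{-1}\mathcal V$. By the Fredholm alternative in $\Omega\setminus K$, the space $H_0^1(\Omega)$ is the direct sum of these two subspaces. The negative index of $q_t$, which is $N+m-1$, is the sum of its indices on them. Therefore the form
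\[
b(V)\equiv q\big((I-tG)^{-1}V,V\big),\qquad V\in\mathcal V,
\]
has negative index $n(s)=\#\{j\le N+m-1:\lambda_j(\Omega\setminus K)>t\}$.

Let $(u_j)$ be an orthonormal basis of eigenfunctions of $\Omega$, with eigenvalues $\lambda_j$, and let $a(V)=\sum_{u_j\in E}q(V,u_j)^2$. Then
\[
b(V)=\sum_j\frac{\lambda_j^2}{\lambda_j-t}\langle V,u_j\rangle^2=q(V)-\frac{a(V)}s+\sum_j\theta_j\langle V,u_j\rangle^2,
\]
where $\theta_j=-\lambda$ if $u_j\in E$, and $\theta_j=t\lambda_j/(\lambda_j-t)$ otherwise. Since $|\theta_j|\le C_0$, we have
\[
(1-\delta)q-a/s\le b\le(1+\delta)q-a/s\qquad\text{on }\mathcal V.
\]
Now $a(V)=\|P_E^*V\|^2$, where $P_E:(E,\|\cdot\|)\to(\mathcal V,q)$ is the restriction of $P$. So the nonzero eigenvalues of $a$ relative to $q$ are the nonzero $\mu_l$, and
\[
\#\{l:\mu_l>(1+\delta)s\}\le n(s)\le\#\{l:\mu_l>(1-\delta)s\}.
\]
As $\nu_i>s$ is equivalent to $n(s)\ge m-i+1$, we obtain
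\begin{equation}\label{e:impl}
\mu_i>(1+\delta)s\ \Longrightarrow\ \nu_i>s\ \Longrightarrow\ \mu_i>(1-\delta)s
\end{equation}
for all but finitely many $s\in\,]0,\gamma[$.

For a normalized $u\in E$ we have $q(Pu)=\lambda\langle u,Pu\rangle\le\lambda\sqrt{\tau q(Pu)}$. Hence $\mu_m\le\lambda^2\tau<\gamma/2$, and $\mu_i/(1-\delta)<\gamma$. Since also $\nu_i\ge0$, the claim follows from \eqref{e:impl}.
\end{proof}

\subsection{Estimate by the capacity. Proof of Theorem \ref{t:rel}}

\begin{lem}\label{l:super}
If $w=Gf$ with $f\ge0$ and $w\le M$, then $q(Pw)\le M^2\Cp_\Omega(K)$.
\end{lem}

\begin{proof}
The weak maximum principle in $\Omega\setminus K$ gives $Pw\le MV_K$. Since $V_K\in\mathcal V$,
\[
q(Pw)=\langle Pw,f\rangle\le M\langle V_K,f\rangle=Mq(V_K,Pw)\le M\sqrt{q(V_K)\,q(Pw)}.\qedhere
\]
\end{proof}

\begin{lem}\label{l:tau}
If $c\equiv\Cp_\Omega(K)\le1/e$, then $\tau\le Cr_d(c)$, with $C$ depending only on $\Omega$.
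\end{lem}

\begin{proof}
For $V\in\mathcal V$ we have $\langle V,f\rangle=q(V,PGf)$. It therefore suffices to bound $q(PGf)$ when $\|f\|\le1$, and we may assume $f\ge0$. For $0<s\le1/e$, write $Gf=w_1+w_2$ with
\[
w_2=Ge^{s\Delta}f=\int_s^\infty e^{t\Delta}f\,dt.
\]
The spectral theorem gives $q(w_1)\le\sup_{x>0}(1-e^{-sx})^2/x\le s$. The Dirichlet heat kernel satisfies $p_t(x,x)\le Ct^{-d/2}e^{-\lambda_1t/2}$. By the Cauchy--Schwarz inequality and the semigroup property,
\[
w_2(x)^2\le\int_s^\infty\!\!\int_s^\infty p_{t+t'}(x,x)\,dt\,dt'\le M_s^2\equiv C\int_{2s}^\infty t^{1-d/2}e^{-\lambda_1t/2}\,dt .
\]
Thus $M_s^2$ is $O(1)$ for $d\le3$, $O(\log(1/s))$ for $d=4$, and $O(s^{2-d/2})$ for $d\ge5$. Lemma \ref{l:super} yields $q(PGf)\le2s+2M_s^2c$. If $c=0$, let $s\to0$. Otherwise take $s=c$ for $d\le4$ and $s=e^{-1}c^{2/(d-2)}$ for $d\ge5$.
\end{proof}

Proposition \ref{p:count} and Lemma \ref{l:tau} give the inequality in Theorem \ref{t:rel}. Its optimality is proved in Appendix \ref{a:opt}.

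\section{Rates of convergence and orders of vanishing}

We prove Theorem \ref{t:order}. Since $\Cp_\Omega(K_\eps)\to0$, Theorem \ref{t:rel} reduces the problem to the $\mu_i(K_\eps)$. Fix a ball $B$ containing $K$.

\emph{Positivity.} Let $p$ be a harmonic polynomial with $\mathcal C_K(p)=0$, and let $(f_n)$ be a minimizing sequence. By the Poincar\'e inequality, there are constants $a_n$ such that $f_n-a_n\to0$ in $H^1(B)$. If $d\ge3$, the Sobolev inequality allows us to take $a_n=0$. A subsequence converges quasi-everywhere, so admissibility implies that $p$ is constant, and zero if $d\ge3$. Conversely, $\mathcal C_K$ vanishes on constants if $d=2$.

\emph{Rescaling.} Define $\mathcal C^\eps$ like $\mathcal C_K$, but with $f$ supported in $\eps^{-1}(\Omega-x_0)$. Then $\mathcal C^\eps(p)\to\mathcal C_K(p)$, and a fixed cut-off gives $\mathcal C^\eps(p)\le C\|p\|_{C^1(\overline B)}^2$. For $u\in E_k$, the function $u^\eps\equiv\eps^{-k}u(x_0+\eps\,\cdot)$ tends to $u_\#$ in $C^1(\overline B)$. Hence, for $u\in E_k$ and $v\in E_l$,
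\[
\eps^{-(k+l+d-2)}\Cp_\Omega(K_\eps,u,v)=\mathcal C^\eps(u^\eps,v^\eps)\to\mathcal C_K(u_\#,v_\#).
\]

The case $d=2$, $k=0$ needs more precision. The Green function of $\Omega$ at $(x_0+\eps y,x_0+\eps y')$ is $\frac1{2\pi}(|\log\eps|-\log|y-y'|)+O(1)$. The inverse of the capacity is the least Green energy of a probability measure, and $K$ is not polar. So $\mathcal C^\eps(1)\sim2\pi/|\log\eps|$. Moreover, $\mathcal C^\eps(1,p)$ is the integral of $p$ against the capacitary measure, whence $|\mathcal C^\eps(1,p)|\le\mathcal C^\eps(1)\max_K|p|$. For $u\in E_0\setminus\{0\}$ we have $u^\eps=u(x_0)+O(\eps)$ in $C^1(\overline B)$, and therefore
\[
\mathcal C^\eps(u^\eps)\sim\frac{2\pi u(x_0)^2}{|\log\eps|},\qquad \mathcal C^\eps(u^\eps,v^\eps)=O\Big(\frac1{|\log\eps|}\Big).
\]

\emph{Linear algebra.} As in \cite{ALM26}, we conclude by a triangular factorization. Choose an orthonormal basis adapted to the $E_k$, listed by increasing $k$. Let $D_\eps$ be the diagonal matrix equal to $(\rho_k^\eps)^{1/2}$ on $E_k$. We have shown that $\Cp_\Omega(K_\eps,\cdot)$ has matrix $D_\eps(A+o(1))D_\eps$, with $A$ positive definite. Here $A$ is the matrix of $\mathcal C_K(u_\#,v_\#)$, except that for $d=2$ the block of $E_0$ is $\mathcal Q_0$ and is decoupled from the others.

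Write $A=U^TSU$, where $U$ is block upper triangular with identity diagonal blocks and $S$ is block diagonal. The blocks of $S$ are the successive Schur complements of $A$, that is, the forms $\mathcal Q_k$. Then
\[
D_\eps AD_\eps=U_\eps^T(D_\eps SD_\eps)U_\eps,\qquad U_\eps\equiv D_\eps^{-1}UD_\eps\to I.
\]
By the min-max principle, the $\mu_i(K_\eps)$ are the eigenvalues of $D_\eps SD_\eps$ up to factors $1+o(1)$. This proves Theorem \ref{t:order}.

\section{Branches with the same rate: the planar case}

In this section $\Omega\subset\R^2=\C$ is connected. After a dilation we assume $\lambda=4$. Let $\Phi=(u_1,\dots,u_m)$ be an orthonormal basis of $E$, and identify $v\in\R^m$ with $v\cdot\Phi\in E$. In terms of the Wirtinger derivatives, $\partial\db\Phi=-\Phi$. For $j\ge0$, set $\Phi_j\equiv\partial^j\Phi$ and $\Phi_{-j}\equiv(-\db)^j\Phi$. Then, for all $j\in\mathbb Z$,
\[
\partial\Phi_j=\Phi_{j+1},\qquad\db\Phi_j=-\Phi_{j-1},\qquad\overline{\Phi_j}=(-1)^j\Phi_{-j}.
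\]
Let $\mathcal M$ be the field of fractions of the ring of complex-valued real-analytic functions on $\Omega$. The dot product on $\mathcal M^m$ is \emph{bilinear}, and $|y|^2\equiv y\cdot\bar y$ is nonzero for $y\neq0$. We write $S_{a,b}$ for the $\mathcal M$-span of $\Phi_a,\dots,\Phi_b$.

We shall use the following remark twice. If a subspace is stable under a derivation, then the derivation annihilates its reduced echelon basis. Indeed, the derivative of a basis vector lies in the subspace and has zero pivot entries.

\subsection{The order decomposition at a generic point}

\begin{lem}\label{l:wr}
Any $m$ consecutive vectors $\Phi_j$ form a basis of $\mathcal M^m$.
\end{lem}

\begin{proof}
Let $\Sigma_a$ be the span of all $\Phi_j$ with $j\ge a$. Suppose that $\Phi_a,\dots,\Phi_{a+m-1}$ are dependent. The first of them that lies in the span of its predecessors shows that this span is $\partial$-stable. So $\Sigma_a\ne\mathcal M^m$.

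The non-increasing sequence $(\Sigma_j)$ is eventually equal to a proper subspace $\Sigma$. It is stable under $\partial$, and also under $\db$ because $\db\Sigma_{j+1}\subset\Sigma_j$. Hence it has a constant basis, and some $c\in\C^m\setminus\{0\}$ satisfies $c\cdot\Phi_j=0$ for large $j$. Applying $\db^j$ gives $c\cdot\Phi=0$, a contradiction.
\end{proof}

Let $k\ge1$ and $2k+1\le m$. The space $T\equiv S_{1-k,k-1}$ is stable under conjugation, so $\mathcal M^m=T\oplus T^\perp$. Let $\Pi$ be the projection onto $T^\perp$ along $T$. It is a real symmetric matrix whose entries are rational functions of the $\Phi_j$ with $|j|<k$. We define
\[
\xi_k\equiv\Pi\Phi_k,\qquad\text{so that}\qquad\bar\xi_k=(-1)^k\Pi\Phi_{-k}.
\]
Let $\Gamma_k\equiv\det(\Phi_i\cdot\Phi_j)_{|i|,|j|<k}$. Then $\Gamma_k\xi_k$ and $\Gamma_k\bar\xi_k$ are polynomials in the $\Phi_j$ with $|j|\le k$. The core of Theorem \ref{t:main} is the next statement.

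\begin{prop}\label{p:key}
Let $k\ge1$, $2k+1\le m$ and $\beta\in\C$, $|\beta|<1$. Then $\zeta\equiv\xi_k+\beta\bar\xi_k$ satisfies $\zeta\cdot\zeta\not\equiv0$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{t:main}, assuming Proposition \ref{p:key}]
Let $W\equiv\det(\Phi_a,\dots,\Phi_{a+m-1})$ with $a=-\lfloor m/2\rfloor$. By Lemma \ref{l:wr}, $W\not\equiv0$. Suppose that $W(x_0)\ne0$. By the equation, $v\cdot\Phi$ has order $\ge k$ at $x_0$ if and only if $v\cdot\Phi_j(x_0)=0$ for $|j|<k$. Therefore $\dim E_0=1$, $\dim E_k=2$ for $3\le2k+1\le m$, and $\dim E_{m/2}=1$ if $m$ is even. Theorem \ref{t:order} now gives the stated rates, and $c_{2k-1}\ge c_{2k}$ are the eigenvalues of $\mathcal Q_k$.

Let $3\le 2k+1\le m$. The plane $E_k$ is spanned by the real and imaginary parts of $\xi_k(x_0)$. For $v\in E_k$, the principal part of $v\cdot\Phi$ is $\frac2{k!}\re(\alpha z^k)$ with $\alpha=v\cdot\xi_k(x_0)$. The principal parts of lower order span all harmonic polynomials of degree $<k$. Hence $\mathcal Q_k(v)$ is a positive definite quadratic form in $\alpha\in\C=\R^2$ that depends only on $K$ and $k$, and not on $x_0$.

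Any such form can be written $b_k|\alpha+\beta_k\bar\alpha|^2$ with $b_k>0$ and $|\beta_k|<1$. With $\zeta_k=\xi_k+\beta_k\bar\xi_k$, this gives $\mathcal Q_k(v)=b_k|v\cdot\zeta_k(x_0)|^2$. The eigenvalues of this form on $E_k$ are
\[
\tfrac12b_k\big(|\zeta_k|^2\pm|\zeta_k\cdot\zeta_k|\big)(x_0).
\]
So $Z\equiv|W|^2\prod_k|\Gamma_k^2\,\zeta_k\cdot\zeta_k|^2$ has the required properties.
\end{proof}

We prove Proposition \ref{p:key} by contradiction. From now on, we assume that
\begin{equation}\label{e:iso}
\zeta\cdot\zeta\equiv0
\end{equation}
for some pair $(k,\beta)$ as in the proposition. We take $k$ minimal among all such pairs, and write $\xi=\xi_k$.

\subsection{Algebraic dependence of the derivatives}

Let $F\subset\mathcal M$ be the field generated over $\C$ by the components of all the $\Phi_j$. It is stable under $\partial$, $\db$ and conjugation.

\begin{lem}\label{l:alg}
Under \eqref{e:iso}, the field $F$ has finite transcendence degree over $\C$.
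\end{lem}

\begin{proof}
Let $\mathcal D_n$ be the $F$-vector space of $\C$-linear derivations $\delta:F\to F$ such that $\delta\Phi_j=0$ for all $j<n$. Let $Y_n\equiv\{\delta\Phi_n:\delta\in\mathcal D_n\}\subset F^m$. For $\delta\in\mathcal D_n$, evaluating commutators on the $\Phi_j$ gives
\begin{align}
[\delta,\partial]&\in\mathcal D_{n-1},& [\delta,\partial]\Phi_{n-1}&=\delta\Phi_n,\label{e:com}\\
[\db,\delta]&\in\mathcal D_n,&[\db,\delta]\Phi_n&=\db(\delta\Phi_n).\notag
\end{align}
Thus $Y_n\subset Y_{n-1}$, and $Y_n$ is $\db$-stable. We claim that $Y_n=\{0\}$ for large $n$. If not, $\bigcap_nY_n$ is a nonzero $\db$-stable subspace, and it contains a vector $y\ne0$ with $\db y=0$. Steps 1--3 show that this is impossible.

\emph{Step 1: properties of $y$.} First, $y\notin T$. Otherwise $y=\sum_{j=a}^{k-1}e_j\Phi_j$ with $a\ge1-k$ and $e_a\ne0$. Then $\db y\in-e_a\Phi_{a-1}+S_{a,k-1}$, which is nonzero by Lemma \ref{l:wr}. Consequently
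\begin{equation}\label{e:pos}
\bar y\cdot\Pi y=|\Pi y|^2\ne0.
\end{equation}
The entries of $\bar y$ are rational in finitely many $\Phi_j$. Take $n\ge k$ larger than all the indices involved, and choose $\delta_n\in\mathcal D_n$ with $\delta_n\Phi_n=y$. Then $\delta_n\bar y=0$. Define recursively $\delta_{j-1}\equiv[\delta_j,\partial]$. From \eqref{e:com} and $\partial\bar y=0$ we get, for all $j\le n$,
\[
\delta_j\in\mathcal D_j,\qquad\delta_j\Phi_j=y,\qquad\delta_j\bar y=0.
\]

\emph{Step 2: reduction to $\beta=0$.} We have $\delta_k\Pi=0$, so $\delta_k\xi=\Pi y$ and $\delta_k\bar\xi=0$. Applying $\delta_k$ to \eqref{e:iso} gives $y\cdot\zeta=0$. The conjugate relation is $\bar y\cdot(\bar\xi+\bar\beta\xi)=0$. Applying $\delta_k$ to it gives $\bar\beta\,\bar y\cdot\Pi y=0$. By \eqref{e:pos}, $\beta=0$. Hence
\[
\bar\xi\cdot\bar\xi=0,\qquad\bar y\cdot\bar\xi=0.
\]

\emph{Step 3: descent.} Let $\eta\in T$ be defined by $\eta\cdot\Phi_{k-1}=1$ and $\eta\cdot\Phi_j=0$ for $1-k\le j<k-1$. The vector $\partial\bar\xi$ lies in $S_{1-k,k}=T\oplus\mathcal M\xi$. It is orthogonal to $\bar\xi$, and $\xi\cdot\bar\xi\ne0$, so it lies in $T$. For $|j|<k$ we have $\partial\bar\xi\cdot\Phi_j=-\bar\xi\cdot\Phi_{j+1}$. It follows that $\partial\bar\xi=-|\xi|^2\eta$. Applying $\partial$ to $\bar y\cdot\bar\xi=0$, we find
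\begin{equation}\label{e:yeta}
\bar y\cdot\eta=0.
\end{equation}

Write $\eta=\sum_{|j|<k}e_j\Phi_j$. The $e_j$ lie in $F$, and $e_{k-1}=\eta\cdot\eta$. Let $\delta=\delta_{k-1}$. Applying $\delta$ to this expansion gives $\Pi\,\delta\eta=(\eta\cdot\eta)\Pi y$. Applying it to the relations defining $\eta$ shows that the $T$-component of $\delta\eta$ is $-(\eta\cdot y)\eta$. So \eqref{e:yeta} yields
\[
0=\bar y\cdot\delta\eta=(\eta\cdot\eta)\,\bar y\cdot\Pi y,
\]
and $\eta\cdot\eta=0$ by \eqref{e:pos}.

If $k=1$, this is absurd, since $\eta=\Phi/|\Phi|^2$. If $k\ge2$, then $e_{k-1}=0$. So $\eta$ belongs to $S_{1-k,k-2}$ and is orthogonal to $S_{2-k,k-2}$. It is therefore a nonzero multiple of $\bar\xi_{k-1}$. Then $\xi_{k-1}\cdot\xi_{k-1}=0$, against the minimality of $k$. The claim is proved.

\emph{Step 4: conclusion.} Fix $n\ge1$ with $Y_n=\{0\}$. In characteristic zero, an element annihilated by all derivations over a subfield is algebraic over that subfield. Hence there is $L\ge n$ such that the components of $\Phi_n$ are algebraic over the field generated by $\Phi_{-L},\dots,\Phi_{n-1}$. Let $A$ be the algebraic closure of this field in $F$.

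The derivation $\partial$ maps the generators into $A$, so $A$ is $\partial$-stable. Thus $A$ contains the components of $\Phi_j$ for all $j\ge-L$, and its conjugate $\bar A$ contains them for all $j\le L$. These two fields have finite transcendence degree and generate $F$.
\end{proof}

\subsection{Continuation across the boundary}

Let $\mathscr H^1$ be the Hardy class of the unit disk $\D$. We need two classical facts.
\begin{itemize}
\item A polynomial in functions of $\mathscr H^1$ belongs to the Nevanlinna class. Unless it vanishes identically, it has finite nonzero radial limits almost everywhere \cite[Chapter 2]{Du}.
\item If $\psi$ is holomorphic in $\D$, $\psi(0)=0$ and $|\psi|<L$, then $\sum_{\psi(\sigma)=w}\log(1/|\sigma|)\le\log(L/|w|)$ for $0<|w|<L$. This is Littlewood's inequality \cite[Chapter 10]{Sh}.
\end{itemize}
The correspondence between solutions and holomorphic functions used below comes from the Riemann--Vekua method \cite{Ve}.

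\begin{lem}\label{l:cont}
Suppose that $F$ has finite transcendence degree. Then there are a disk $B$ and a real solution $\tilde\Phi$ of $\partial\db\tilde\Phi=-\tilde\Phi$ in $B$ which equals $\Phi$ on a nonempty open subset of $B\cap\Omega$ and vanishes on a regular analytic arc.
\end{lem}

\begin{proof}
Assume $0\in\Omega\subset\{|z|<L\}$, and let $\psi:\D\to\Omega$ be a universal covering map with $\psi(0)=0$. Fix a component $u$ of $\Phi$. Near $0$, expand the corresponding component of $\Phi_j$ in powers of $z$ and $\bar z$, and let $f_j(z)$ be the result of setting $\bar z=0$. This operation respects sums and products, and $f_j'=f_{j+1}$.

Let $r$ be the transcendence degree of $F$. Then $f_{-r},\dots,f_0$ are algebraically dependent over $\C$. So $f\equiv f_{-r}$ satisfies an equation
\begin{equation}\label{e:ode}
\mathcal P(f,f',\dots,f^{(s)})=0,\qquad s\le r,
\end{equation}
with $\mathcal P(X_0,\dots,X_s)$ a nonzero polynomial. We take $s$ minimal, and then the degree in $X_s$ minimal. With $\mathcal P_i\equiv\partial\mathcal P/\partial X_i$, this ensures that $\mathcal P_s(f,\dots,f^{(s)})\not\equiv0$.

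\emph{Step 1: for $j\ge0$, the germ $f_{-j}\circ\psi$ extends to a function of $\mathscr H^1$.} For $z\in\C$, consider the following function and $1$-form of the variable $w\in\Omega$:
\[
R_j(w;z)\equiv\sum_{l\ge0}\frac{(z-w)^{l+j}\,\bar w^{\,l}}{(l+j)!\,l!},\qquad
\varpi_j^z\equiv R_j\,\partial u\,dw+R_{j+1}\,u\,d\bar w.
\]
We have $\db_wR_j=R_{j+1}$ and $\partial_zR_{j+1}=-\partial_wR_{j+1}=R_j$. Hence
\[
\db(R_j\partial u)=R_{j+1}\partial u-R_ju=\partial(R_{j+1}u),
\]
and $\varpi_j^z$ is closed. For $\sigma\in\D$, define
\[
h_j(\sigma;z)\equiv\int_0^\sigma\psi^*\varpi_j^z,\qquad g_j(\sigma)\equiv h_j(\sigma;\psi(\sigma)).
\]
The function $h_j$ is entire in $z$. Since $R_{j+1}(z;z)=0$, the function $g_j$ is holomorphic, and $g_{j+1}'=\psi'g_j$.

Let $z_1=\psi(\sigma_1)$, and let $\psi^{-1}$ be the local inverse sending $z_1$ to $\sigma_1$. Let $\varphi$ be the holomorphic germ at $z_1$ with $\varphi^{(n)}(z_1)=\partial^nu(z_1)$ for all $n\ge0$. With $J(t)\equiv\sum_lt^l/(l!)^2$, we have near $z_1$
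\begin{equation}\label{e:volt}
g_0(\psi^{-1}(z))-h_0(\sigma_1;z)=\int_{z_1}^zJ\big(\bar z_1(z-w)\big)\varphi'(w)\,dw.
\end{equation}
Indeed, the left side is the integral of $\varpi_0^z$ over the segment $[z_1,z]$. This is a power series in $z-z_1$ and $\bar z-\bar z_1$. Being holomorphic, it is unchanged when we set $\bar z=\bar z_1$, and this gives the right side.

For $\sigma_1=0$, formula \eqref{e:volt} reads $g_0=f_0\circ\psi-f_0(0)$. Therefore $f_{-j}\circ\psi-g_j$ is a polynomial in $\psi$, and it suffices to show that $g_j\in\mathscr H^1$.

Let $|z|=2L$ and $h=h_j(\cdot\,;z)$. With $\Theta\equiv1+u^2+|\nabla u|^2$ and $C$ independent of $z$, the formulas above give
\[
\Delta\sqrt{1+|h|^2}\le|\nabla h|^2+|\Delta h|\le C|\psi'|^2\,\Theta\circ\psi.
\]
By Green's formula, the change of variables $w=\psi(\sigma)$ and Littlewood's inequality, the mean of $|h|$ on any circle $|\sigma|=\varrho<1$ is at most
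\[
1+C\int_\D|\psi'|^2(\Theta\circ\psi)\log\frac1{|\sigma|}\,dA(\sigma)\le1+C\int_\Omega\Theta(w)\log\frac L{|w|}\,dA(w).
\]
This is finite, because $\Theta$ is integrable, and bounded near $0$. Cauchy's formula in $z$ gives $|g_j(\sigma)|\le\frac1\pi\int_0^{2\pi}|h_j(\sigma;2Le^{it})|\,dt$. So $g_j\in\mathscr H^1$.

\emph{Step 2: a uniform radius of continuation.} Equation \eqref{e:ode} persists for the lifts to $\D$. By Step 1, for almost every $\theta$ the lift of $X\equiv(f,\dots,f^{(s)})$ has a finite limit $X^*$ along the radius $\{\varrho e^{i\theta}\}$, and $\mathcal P_s(X^*)\ne0$. As a function of $z$, each local branch of $X$ with values near $X^*$ solves the autonomous system
\[
X_i'=X_{i+1}\quad(i<s),\qquad X_s'=-\sum_{i<s}X_{i+1}\,\mathcal P_i(X)/\mathcal P_s(X).
\]
The right side is holomorphic near $X^*$. By Cauchy's existence theorem, there is $\ell>0$ such that, for all $\varrho$ close to $1$, the branch of $f$ at $z_1=\psi(\varrho e^{i\theta})$ extends holomorphically to $B(z_1,\ell)$. The same then holds for $f_0=f^{(r)}$, and hence for the left side of \eqref{e:volt}.

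The derivative of \eqref{e:volt} is a Volterra equation of the second kind for $\varphi'$, with an entire kernel. Its Neumann series extends $\varphi$ to $B(z_1,\ell)$. Now put
\[
\tilde u(z_1+z)\equiv\varphi(z_1)\,e_0(z)+2\re\sum_{n\ge1}\varphi^{(n)}(z_1)\,e_n(z),\qquad
e_n(z)\equiv\sum_{l\ge0}\frac{z^{n+l}(-\bar z)^l}{(n+l)!\,l!}.
\]
We have $\partial\db e_n=-e_n$ and $|e_n(z)|\le|z|^ne^{|z|^2}/n!$. So $\tilde u$ is a real solution in $B(z_1,\ell)$. It satisfies $\partial^n\tilde u(z_1)=\partial^nu(z_1)$ for all $n$, and by the equation it coincides with $u$ near $z_1$.

\emph{Step 3: boundary values.} The bounded function $\psi$ has radial limits $p(\theta)$ almost everywhere, and it takes any given limit only on a null set. The Poisson integral $H$ of $|p|^2$ is the least harmonic majorant of $|\psi|^2$, so it is invariant under deck transformations. Hence $H-|\psi|^2=\chi\circ\psi$, where $\chi\ge0$ and $-\Delta\chi=4$ in $\Omega$. Moreover, $\chi\circ\psi\to0$ along almost every radius.

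The maximum principle on an exhaustion of $\Omega$ by smooth subdomains gives $4G1\le\chi$. Since $u=4Gu$ is bounded, $|u|\le\|u\|_\infty\chi$. Thus $u\circ\psi\to0$ along almost every radius.

\emph{Step 4: the arc.} Take $\theta$ such that Steps 2 and 3 apply to all components of $\Phi$, with a common $\ell$. Choose a disk $B\ni p(\theta)$ with rational center and radius, of diameter less than $\ell$. For $\varrho$ close to $1$, the points $\psi(\varrho e^{i\theta})$ stay in one component $U$ of $B\cap\Omega$. By Step 2, $\Phi|_U$ extends to a solution $\tilde\Phi$ in $B$. By Step 3, $\tilde\Phi(p(\theta))=0$.

There are countably many pairs $(B,U)$, and each determines $\tilde\Phi$. There are uncountably many points $p(\theta)$. So one of the maps $\tilde\Phi$ has uncountably many zeros. Each zero of its first component is a regular zero of some partial derivative of that component, possibly of order $0$. Hence the zeros of $\tilde\Phi$ lie on countably many compact regular analytic arcs. One of these contains infinitely many zeros, and $\tilde\Phi$ vanishes on it.
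\end{proof}

\subsection{Behavior near a common nodal arc. Proof of Proposition \ref{p:key}}

Lemmas \ref{l:alg} and \ref{l:cont} provide $\tilde\Phi$. By analytic continuation, its components are linearly independent and it satisfies the polynomial identity $\Gamma_k^2\,\zeta\cdot\zeta=0$ in $B$. We rename it $\Phi$ and derive a contradiction.

After a rigid motion, which multiplies $\beta$ by a number of modulus one, the arc is tangent to the real axis at $0$. The principal part at $0$ of any nonzero $v\cdot\Phi$ is harmonic, homogeneous and zero on this axis. It is therefore a multiple of some $\im z^n$, and the order decomposition at $0$ consists of lines. After an orthogonal change of basis in $\R^m$, which preserves the identity, we have
\[
u_i^t(z)\equiv t^{-n_i}u_i(tz)\to\kappa_i\im z^{n_i}\quad\text{in }C^\infty_{\rm loc}\text{ as }t\to0^+,
\]
with $1\le n_1<\dots<n_m$ and $\kappa_i\ne0$.

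For a real function $v$, write $\mathcal J_lv\equiv(v,\partial v,\dots,\partial^lv)\in\R\times\C^l=\R^{2l+1}$. We claim that, for $2l+1\le m$, the vectors $\mathcal J_l(\im z^{n_i})$, $1\le i\le2l+1$, are independent for generic $z$. Their determinant is a nonzero multiple of $D(z,\bar z)$, where the polynomial $D(z,w)$ is the determinant with columns
\[
\big(z^{n}-w^{n},\ (z^{n})',\dots,(z^{n})^{(l)},\ (w^{n})',\dots,(w^{n})^{(l)}\big),\qquad n=n_1,\dots,n_{2l+1}.
\]
Suppose that $D(z,w)=0$ for some real $0<w<z$. Then a nonzero real polynomial $g(x)=\sum_{i\le2l+1}a_ix^{n_i}$ satisfies $g(w)=g(z)$, and $g'$ vanishes to order at least $l$ at both points. By Rolle's theorem, $g'$ has at least $2l+1$ positive zeros, counted with multiplicity. Descartes' rule of signs allows at most $2l$. So $D\not\equiv0$, and the claim follows.

Fix $z_*$ where the claim holds for $l=k-1$ and $l=k$. For $i\ge2k$ and small $t$, there are unique real numbers $a_{ij}^t$, convergent as $t\to0^+$, such that
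\[
w_i^t\equiv u_i^t+\sum_{j<2k}a^t_{ij}u_j^t\qquad\text{satisfies}\qquad\mathcal J_{k-1}w_i^t(z_*)=0.
\]
The numbers $\partial^kw_i^t(z_*)$ converge to limits $\alpha_i$. By the claim for $l=k$, we have $\alpha_{2k}\ne0$.

Let $(\mathbf e_i)$ be the standard basis of $\R^m$, and put
\[
v_i^t\equiv\mathbf e_i+\sum_{j<2k}a_{ij}^t\,t^{n_i-n_j}\mathbf e_j,\qquad 2k\le i\le m.
\]
Then $v_i^t\to\mathbf e_i$ and $v_i^t\cdot\Phi(tz)=t^{n_i}w_i^t(z)$. At the point $tz_*$ we have $\Gamma_k\neq0$, and the $v_i^t$ form an asymptotically orthonormal basis of $T^\perp$. The vector $\xi(tz_*)$ lies in this space, and
\[
v_i^t\cdot\xi(tz_*)=v_i^t\cdot\Phi_k(tz_*)=t^{n_i-k}(\alpha_i+o(1)).
\]
It follows that $t^{k-n_{2k}}\xi(tz_*)\to\alpha_{2k}\mathbf e_{2k}$. Therefore
\[
t^{2(k-n_{2k})}(\zeta\cdot\zeta)(tz_*)\to(\alpha_{2k}+\beta\bar\alpha_{2k})^2,
\]
and the limit is nonzero since $|\beta|<1$. This contradiction proves Proposition \ref{p:key}, and with it Theorem \ref{t:main}.

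\appendix

\section{Optimality of the remainder}\label{a:opt}

Let $\Omega=\,]-L,L[\,\times\,]-1,1[^{d-1}$ with $L\ge1$, let $N=m=1$, and let $K=\overline{B(0,\eps)}$. Then $\lambda\ge1$, and the normalized positive eigenfunction $u$ has its maximum $L^{-1/2}$ at $0$. Put $V=Pu$ and $\mu=\mu_1(K)$.

Let $c_\eps\ge\Cp_\Omega(K)$ and $W_\eps$ be the capacity and the capacitary potential of $K$ in the unit ball. Outside $K$, the function $W_\eps$ is $c_\eps$ times the Green function of that ball with pole $0$. Integrating its square gives $\|W_\eps\|^2\ge a_d\,c_\eps r_d(c_\eps)$ for small $\eps$, where $a_d>0$ depends only on $d$.

Lemma \ref{l:super} gives $\mu\le c_\eps/L$. For small $\eps$, the maximum principle gives $V\ge(2L)^{-1/2}W_\eps$. Hence $\|V\|^2\ge\frac12a_d\,r_d(c_\eps)\mu$. Using $u-V$ in the Rayleigh quotient, we get for small $\eps$
\[
\nu_1(K)\le\frac{\mu-\lambda\|V\|^2}{1-2\mu/\lambda+\|V\|^2}\le\mu-\|V\|^2+4\mu^2\le\mu-\Big(\frac{a_d}2-\frac4L\Big)r_d(c_\eps)\,\mu,
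\]
where we used $c_\eps\le r_d(c_\eps)$. If $L\ge16/a_d$, then $\mu_1(K)-\nu_1(K)\ge\frac14a_d\,r_d(\Cp_\Omega(K))\,\mu_1(K)$. This completes the proof of Theorem \ref{t:rel}.

\section{Simplicity of the whole spectrum}

We prove Corollary \ref{c:all}. Let $K$ be the closed unit disk. Take $x_0$ outside the sets $\{Z=0\}$ attached by Theorem \ref{t:main} to the countably many eigenvalues of $\Omega$. Write $\lambda_j^\eps\equiv\lambda_j(\Omega\setminus K_\eps)$ for $\eps\in I\equiv\,]0,\operatorname{dist}(x_0,\partial\Omega)[$. Each $\lambda_j^\eps$ is non-decreasing in $\eps$, and it is simple when $\eps$ is small enough, depending on $j$.

Let $\eps_1\in I$, and let $\chi\in C_c^\infty(\Omega)$ equal $1$ near $K_{\eps_1}$. Pulling back by $x\mapsto x+t\chi(x)(x-x_0)$ and multiplying by the square root of the Jacobian, we turn the problems with $\eps=(1+t)\eps_1$ into a self-adjoint analytic family of forms with a fixed domain. By the Rellich--Kato theorem \cite[Chapter VII]{Ka}, near an eigenvalue of multiplicity $n$ at $\eps_1$, the spectrum consists of $n$ real-analytic functions of $\eps$.

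Suppose that a multiple eigenvalue occurs for uncountably many $\eps$. Then two of these local functions coincide. So there is a real-analytic function $g$ on an interval $]a,b[\,\subset I$ such that $g(\eps)$ is a multiple eigenvalue for every $\eps$. By Baire's theorem, $g$ agrees locally with some $\lambda_j^\eps$ on a dense open set, so $g$ is non-decreasing.

If $a>0$, then $g(a^+)$ is an eigenvalue at $a$. Just to the right of $a$, the function $g$ coincides with two of the local functions at $a$. It therefore extends past $a$ with the same property. We may thus assume that $a=0$.

Now $g$ is bounded near $0$, while $\lambda_j^\eps\ge\lambda_j(\Omega)\to\infty$ as $j\to\infty$. So, for small $\eps$, $g(\eps)$ is one of $\lambda_1^\eps,\dots,\lambda_J^\eps$, with $J$ fixed. These are simple for small $\eps$, a contradiction.

\begin{thebibliography}{99}\small

\bibitem{AFHL} L. Abatangelo, V. Felli, L. Hillairet, C. L\'ena, Spectral stability under removal of small capacity sets and applications to Aharonov--Bohm operators, \emph{J. Spectr. Theory} 9 (2019), 379--427.

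\bibitem{AGL} L. Abatangelo, M. Grossi, Y. Li, Qualitative properties of eigenfunctions in domains with small holes, arXiv:2607.29487.

\bibitem{ALM22} L. Abatangelo, C. L\'ena, P. Musolino, Ramification of multiple eigenvalues for the Dirichlet-Laplacian in perforated domains, \emph{J. Funct. Anal.} 283 (2022), 109718.

\bibitem{ALM24} L. Abatangelo, C. L\'ena, P. Musolino, Asymptotic behavior of generalized capacities with applications to eigenvalue perturbations: the higher dimensional case, \emph{Nonlinear Anal.} 238 (2024), 113391.

\bibitem{ALM26} L. Abatangelo, C. L\'ena, P. Musolino, Corrigendum to \cite{ALM22}, arXiv:2606.03996.

\bibitem{BORS} A. Bisterzo, R. Ognibene, P. Roychowdhury, G. Siclari, On the stability of eigenvalues of varying bilinear forms in abstract Hilbertian settings and applications, arXiv:2608.16788.

\bibitem{Co} G. Courtois, Spectrum of manifolds with holes, \emph{J. Funct. Anal.} 134 (1995), 194--221.

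\bibitem{Du} P. L. Duren, \emph{Theory of $H^p$ Spaces}, Academic Press, 1970.

\bibitem{FLO} V. Felli, L. Liverani, R. Ognibene, On the splitting of Neumann eigenvalues in perforated domains, arXiv:2601.13129.

\bibitem{Fl} M. Flucher, Approximation of Dirichlet eigenvalues on domains with small holes, \emph{J. Math. Anal. Appl.} 193 (1995), 169--199.

\bibitem{Gr} L. Grubi\v si\'c, Relative convergence estimates for the spectral asymptotic in the large coupling limit, arXiv:0902.2287.

\bibitem{He} X. He, Spectral stability under removal of small segments, arXiv:2309.14754.

\bibitem{Ka} T. Kato, \emph{Perturbation Theory for Linear Operators}, Springer, 1995.

\bibitem{Ko} V. Kozlov, Domain dependence of eigenvalues of elliptic type operators, arXiv:1203.2093.

\bibitem{MNP} V. G. Maz'ya, S. A. Nazarov, B. A. Plamenevski\u\i, Asymptotic expansions of eigenvalues of boundary value problems for the Laplace operator in domains with small openings, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 48 (1984), 347--371.

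\bibitem{Mi} A. M. Micheletti, Perturbazione dello spettro dell'operatore di Laplace, in relazione ad una variazione del campo, \emph{Ann. Scuola Norm. Sup. Pisa} 26 (1972), 151--169.

\bibitem{Oz} S. Ozawa, Singular variation of domains and eigenvalues of the Laplacian, \emph{Duke Math. J.} 48 (1981), 767--778.

\bibitem{RT} J. Rauch, M. Taylor, Potential and scattering theory on wildly perturbed domains, \emph{J. Funct. Anal.} 18 (1975), 27--59.

\bibitem{Sh} J. H. Shapiro, \emph{Composition Operators and Classical Function Theory}, Springer, 1993.

\bibitem{Uh} K. Uhlenbeck, Generic properties of eigenfunctions, \emph{Amer. J. Math.} 98 (1976), 1059--1078.

\bibitem{Ve} I. N. Vekua, \emph{New Methods for Solving Elliptic Equations}, North-Holland, 1967.

\bibitem{WS} A. Weinstein, W. Stenger, \emph{Methods of Intermediate Problems for Eigenvalues}, Academic Press, 1972.

\end{thebibliography}

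\end{document}
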